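\documentclass[12pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[An explicit domain]{An explicit domain with a strongly plurisubharmonic function and only constant holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Forstneri\v c's theorem that some domain in $\CP^2$ carries a strongly plurisubharmonic function but no nonconstant holomorphic function. The domain and the function are both given by formulas.
\end{abstract}

\maketitle

\section{The main result}
\label{sec:main}

Grauert's solution of the Levi problem \cite{Grauert} produces many holomorphic functions from a single strongly plurisubharmonic exhaustion function. If the function is not required to be an exhaustion, can one still produce at least one nonconstant holomorphic function? Forstneri\v c \cite{F}, who traces this question back to Narasimhan, showed that the answer is no.

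\begin{theorem}[Forstneri\v c]
\label{th:main}
Some connected open set $X\subset\CP^2$ carries a smooth strongly plurisubharmonic function and has no holomorphic functions other than the constants.
\end{theorem}

In \cite{F}, the set $X$ is a thin neighborhood of a generic, homologically nontrivial real surface of genus at most two. The plurisubharmonic function is patched together from functions on the totally real part of the surface and near its complex points. Holomorphic functions are excluded by a theorem of Nemirovski \cite{N}, whose proof uses envelopes of holomorphy and Seiberg--Witten theory. For symplectic spheres there is another approach to the latter step, by pseudoholomorphic curves, due to Ivashkovich and Shevchishin \cite{IS}. The preprint of \cite{F} also mentions, without describing it, an example of T.-C.~Dinh; we have not seen that example and cannot compare it with ours.

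Each of the two properties has been studied separately. Sarkis \cite{Sa} used the continuity principle to find thin Hartogs figures in $\CP^2$ near which all holomorphic functions are constant. Shcherbina \cite{Sh} characterized the compact sets near which a strongly plurisubharmonic function exists.

The proof in this note needs none of these results. Identify $(z,w)\in\C^2$ with $[1:z:w]\in\CP^2$, and let $H=\{z_0=0\}$ be the line at infinity. Our example is $X=A\cup B\cup C$, where
\begin{equation}
\label{eq:X}
\begin{aligned}
 A&=\{(z,w)\in\C^2 : |w|<1/2\},\\
 B&=\{(z,w)\in\C^2 : 1<|zw|<2\},\\
 C&=\{[z_0:z_1:z_2]\in\CP^2 : z_1\ne0,\ |z_2|>4|z_0|\}.
\end{aligned}
\end{equation}
Note that $C\cap\C^2=\{z\ne0,\ |w|>4\}$.

The argument has two parts. Call a subset of $\CP^2$ \emph{circular} if it is invariant under the rotations
\[
 R_t[z_0:z_1:z_2]=[z_0:e^{it}z_1:e^{it}z_2],\qquad t\in\R.
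\]
The first part is an application of H.~Cartan's classical method of expanding functions on circular domains in homogeneous polynomials \cite{Ca}.

\begin{proposition}
\label{prop:const}
If a connected circular open set $X\subset\CP^2$ contains the origin of $\C^2$ and meets $H$, then all holomorphic functions on $X$ are constant.
\end{proposition}

The second part is proved in Sect.~\ref{sec:psh} by writing down the function.

\begin{proposition}
\label{prop:psh}
The open set $X=A\cup B\cup C$ given by \eqref{eq:X} is connected and carries a smooth strongly plurisubharmonic function.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
The sets $A$, $B$, $C$ are circular, $A$ contains the origin, and $C$ contains the point $[0:1:1]\in H$. Now apply the two propositions to $X=A\cup B\cup C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:const}]
Let $f$ be holomorphic on $X$, and let $f=\sum_{k\ge0}P_k$ be its Taylor series at the origin, with $P_k$ homogeneous of degree $k$. Fix $k\ge1$. Since $X$ is circular, the formula
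\[
 f_k(p)=\frac1{2\pi}\int_0^{2\pi} f(R_tp)\,e^{-ikt}\,dt
\]
defines a holomorphic function on all of $X$. Termwise integration gives $f_k=P_k$ near the origin. Removing a complex line does not disconnect a domain, so $f_k=P_k$ on $X\setminus H$ by the identity theorem.

Suppose that $[0:a:b]\in X$. The points $(\lambda a,\lambda b)=[1/\lambda:a:b]$ converge to this point as $\lambda\to\infty$. Hence $\lambda^kP_k(a,b)=f_k(\lambda a,\lambda b)$ has a finite limit, which forces $P_k(a,b)=0$. Such pairs $(a,b)$ fill a nonempty open subset of $\C^2$, so $P_k\equiv0$. Thus $f$ is constant near the origin, and therefore on $X$.
\end{proof}

\begin{remark}
\label{rem:sphere}
As in \cite{F}, one can also take for the example a tubular neighborhood of a sphere of degree one. In the real quadrant $z,w>0$, follow the diagonal from the origin to $(1/4,1/4)$, go horizontally to $(6,1/4)$, follow the hyperbola $zw=3/2$ to $(1/4,6)$, go horizontally to $(6,6)$, and follow the diagonal to infinity. This is a simple path in $X$. Round off its corners, rotate it by all $R_t$, and add its two endpoints. The result is a smoothly embedded circular sphere $S\subset X$ which passes through the origin and meets $H$. Straightening the path to the diagonal gives a homotopy from $S$ to a projective line.

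The $\varepsilon$-neighborhoods of $S$ in the Fubini--Study metric are connected and circular. By the two propositions and the identity theorem, every connected open set $U$ with $S\subset U\subset X$ satisfies Theorem \ref{th:main}. This uses the symmetry of $S$; we do not reprove Nemirovski's theorem on arbitrary spheres.
\end{remark}

\begin{remark}
\label{rem:higher}
Nemirovski observed that examples exist in $\CP^n$ for every $n\ge2$ (see \cite{F}). Our construction gives them directly. In \eqref{eq:X} and in Sect.~\ref{sec:psh}, let $w$, $z_2$ and $\eta$ be vectors in $\C^{n-1}$, and let $|\cdot|$ be the Euclidean norm. Then $H$ is a hyperplane, and discs and annuli in the vector variables become balls and spherical shells. These are still connected, and both proofs are otherwise unchanged.
\end{remark}

\section{A strongly plurisubharmonic function on the domain}
\label{sec:psh}

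We use the standard potential $\phi(x)=\log(1+|x|^2)$, $x=(z,w)\in\C^2$, of the Fubini--Study metric. It is strongly plurisubharmonic, because its Levi form satisfies
\[
 \cL_\phi(x;v)=\frac{(1+|x|^2)|v|^2-|\langle v,x\rangle|^2}{(1+|x|^2)^2}
 \ge\frac{|v|^2}{(1+|x|^2)^2}.
\]
On the chart $\{z_1\ne0\}$ we have the coordinates $(\zeta,\eta)=(z_0/z_1,z_2/z_1)$, which equal $(1/z,w/z)$ off $H$. Hence
\begin{equation}
\label{eq:chart}
 \phi(z,w)-\log|z|^2=\phi(\zeta,\eta).
\end{equation}
So the left hand side extends across $H$ to a smooth strongly plurisubharmonic function on this whole chart, which contains $C$.

We pass between these two potentials by a regularized maximum, a standard device (see \cite[Chap.~I, \S5]{D}). Fix a smooth convex function $h\colon\R\to\R$ with
\[
 h(t)=-t\quad\text{for } t\le-1,\qquad h(t)=0\quad\text{for } t\ge1.
\]
For instance, convolve $\max\{0,-t\}$ with a smooth even probability density supported in $[-1,1]$. The function $h(\log|z|^2)$ is plurisubharmonic on $\{z\ne0\}\subset\C^2$, since its Levi form is $h''(\log|z|^2)\,|v_1|^2/|z|^2\ge0$.

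\begin{proof}[Proof of Proposition \ref{prop:psh}]
The set $A$ is the product of $\C$ and a disc. The map $(z,w)\mapsto(z,zw)$ identifies $B$ with the product of $\C^*$ and an annulus. The set $C=\{4|\zeta|<|\eta|\}$ is a union of discs centered on the connected set $\{\zeta=0,\ \eta\ne0\}$. So all three sets are connected. Since $(6,1/4)\in A\cap B$ and $(1/4,6)\in B\cap C$, their union $X$ is connected.

Define
\begin{equation}
\label{eq:rho}
 \rho=
 \begin{cases}
  \phi & \text{on } A,\\
  \phi+h(\log|z|^2) & \text{on } B,\\
  \phi-\log|z|^2 & \text{on } C,
 \end{cases}
\end{equation}
where the last line is extended across $H$ by \eqref{eq:chart}. As we have just seen, each line is smooth and strongly plurisubharmonic on its open set. It remains to compare them on the overlaps.
\begin{itemize}
\item On $A\cap B$ we have $|z|>1/|w|>2$. Thus $\log|z|^2>\log4>1$, and $h(\log|z|^2)=0$.
\item On $B\cap C$ we have $|z|<2/|w|<1/2$. Thus $\log|z|^2<-1$, and $h(\log|z|^2)=-\log|z|^2$.
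\item The sets $A$ and $C$ are disjoint.
\end{itemize}
Hence $\rho$ is a well defined, smooth, strongly plurisubharmonic function on $X$.
\end{proof}

\medskip\noindent
{\bf A final remark.} The maximum of the two potentials selects $\phi$ where $|z|$ is large and $\phi-\log|z|^2$ where $|z|$ is small, that is, it selects each of them on the side of its pole. This is why $X$ is folded like the letter Z: the bridge $B$ leaves $A$ where $|z|$ is large and runs backwards to enter $C$ where $|z|$ is small.

Very little has to be removed from $\CP^2$ to make this fold. The connected circular open set $D=\{z\ne0,\ 1/2<|w|<4\}\subset\C^2$ meets $B$ and is disjoint from $A$ and $C$. The middle line of \eqref{eq:rho} therefore extends $\rho$ to $X\cup D$, and Proposition \ref{prop:const} still applies. So the domain in Theorem \ref{th:main} can be chosen dense in $\CP^2$, with complement of measure zero.

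\end{document}
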